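\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Impacts and Non-Uniqueness in Congested Viscous Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
We consider the two-phase compressible/incompressible Navier--Stokes system obtained as the hard congestion limit of models with singular pressure and bulk viscosity, and we prove that it does not determine the limit. For a dense set of smooth uncongested initial data, without external force, the pressure of every finite energy weak solution contains a Dirac mass in time, and there is a continuum of weak solutions. The soft models realize this ambiguity. Starting from the same planar data and leading to the same limit system, they produce a rebound when the pressure is sufficiently singular and dominates the bulk viscosity, and a perfectly plastic impact when the bulk viscosity dominates. In three dimensions, uniqueness also fails for the limit systems with memory effects.

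\bigskip
\noindent{\bf Keywords:} Compressible Navier--Stokes Equations; Maximal Packing; Singular Limit; Impact; Non-Uniqueness; Memory Effect.

\medskip
\noindent{\bf MSC:} 35Q35, 35B25, 35A02, 76T20.
\end{small}

\section*{Introduction}

The density of a suspension, of a granular medium or of a crowd cannot exceed a packing value, which we normalize to $1$. \emph{Soft} models enforce this bound through constitutive laws that blow up at $\rho=1$. \emph{Hard} models impose $\rho\le1$ and introduce a Lagrange multiplier in the congested set $\{\rho=1\}$. Much of the mathematical theory of congestion concerns the passage from the first description to the second.

{\sc Bresch}, {\sc Ne\v casov\'a} and {\sc Perrin}~\cite{BNP} carried out this passage for the Brinkman equations, which neglect inertia, with the pressure and the bulk viscosity
\begin{equation}\label{laws}
p_\ep(\rho)=\ep\Big(\frac{\rho}{1-\rho}\Big)^{\gamma},\qquad
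\lambda_\ep(\rho)=\kappa\,\ep\Big(\frac{\rho}{1-\rho}\Big)^{\beta},\qquad \gamma,\beta>1 .
\end{equation}
They take $\kappa=1$. We also allow $\kappa=0$, the case of constant viscosities, and we keep the inertia. On $\TT=\RR^d/\mathbb Z^d$, with a shear viscosity $\mu>0$, the soft system is
\begin{equation}\label{soft}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p_\ep(\rho)-\nabla(\lambda_\ep(\rho)\Div u)-2\mu\,\Div\D u=0,
\end{cases}
\end{equation}
where $\D u$ is the symmetric part of $\nabla u$. If $\kappa=0$ or $\beta<\gamma+1$, the limit $\ep\to0$ leads to the system of {\sc Lions} and {\sc Masmoudi}~\cite{LM},
\begin{equation}\label{hard}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p-2\mu\,\Div\D u=0,\\
0\le\rho\le1,\quad p\ge0,\quad(1-\rho)p=0 .
\end{cases}
\end{equation}
If $\kappa=1$ and $\beta\ge\gamma+1$, the mechanism found in~\cite{BNP} leads formally to a system with memory,
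\begin{equation}\label{memory}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\Pi-2\mu\,\Div\D u=0,\\
\partial_t\Lambda+\Div(\Lambda u)+\theta\Lambda=\Pi,\\
0\le\rho\le1,\quad\Lambda\ge0,\quad(1-\rho)\Lambda=0 .
\end{cases}
\end{equation}
Here $\Pi$ is the total pressure, $\theta=0$ if $\beta>\gamma+1$, and $\theta=\beta-1$ if $\beta=\gamma+1$.

\medskip
The convergence theorems in this field leave two questions open.
\begin{itemize}
\item \emph{Is the limit pressure a function?} The estimates only produce a measure. Remark~1 of~\cite{BNP} singles out its regularity as the crucial point in the understanding of partially congested flows.
\item \emph{Is the limit determined by the limit system and the data?} Convergence is known along subsequences, towards some weak solution.
\end{itemize}
Since the shear viscosity survives in the limit, one may hope that it smooths out collisions and that both answers are positive. We prove that both are negative, and we show which property of the soft laws is lost in~\eqref{hard}.

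The reason can be seen formally. Let $h=1/\rho-1$, and suppose that a whole layer reaches the packing density at one instant, while it is still being compressed. The pressure can stop the layer by storing an energy of order one, which requires $\ep h^{1-\gamma}\sim1$. The bulk viscosity can stop it by delivering an impulse of order one, which requires $\ep h^{1-\beta}\sim1$. As $h$ decreases, the first condition is met first if $\gamma>\beta$, and the second one if $\beta>\gamma$. Stored energy can be given back, whereas dissipated energy cannot. One therefore expects a second threshold, $\beta=\gamma$. It lies inside the range $\beta<\gamma+1$, throughout which the limit equations are the same.

\medskip
We first state the results and place them in the literature. Section~\ref{sec:hard} deals with the hard system, and Section~\ref{sec:soft} gives uniform estimates for the soft one. We then treat the dominant pressure regime (Section~\ref{sec:pressure}) and the dominant bulk viscosity regime (Section~\ref{sec:bulk}). Section~\ref{sec:cavity} is devoted to the systems with memory.

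\section{Main results}

Let $d\le3$. We call $(\rho_0,u_0)$ \emph{admissible} if $0\le\rho_0\le1$, $M:=\int\rho_0\in(0,1)$ and $u_0\in L^2(\TT)$.

\begin{defi}\label{def:weak}
A \emph{weak solution} of~\eqref{hard} consists of $\rho\in C([0,\infty);L^1)$ with $0\le\rho\le1$, $u\in L^2_{\rm loc}([0,\infty);H^1)$, and a non-negative Radon measure $p$ on $[0,\infty)\times\TT$, with the following properties. The first two equations hold, with data $(\rho_0,\rho_0u_0)$, against test functions in $C_c^\infty([0,\infty)\times\TT)$. For almost every $t$,
\begin{equation}\label{energy}
\frac12\int\rho|u|^2(t)+2\mu\int_0^t\!\!\int|\D u|^2\le\frac12\int\rho_0|u_0|^2 .
\end{equation}
Finally, if $(\eta_k)$ is a sequence of mollifiers in $x$, then
\begin{equation}\label{excl}
\lim_{k\to\infty}\int_{[0,T]\times\TT}(1-\eta_k*\rho)\di p=0\qquad\text{for all }T .
\end{equation}
\end{defi}

Condition~\eqref{excl} means that $(1-\rho)p=0$ almost everywhere when $p\in L^1$, and that $\mathrm{spt}\,p\subset\{\rho=1\}$ when $\rho$ is continuous. Weak solutions exist for all admissible data (Proposition~\ref{prop:LM}).

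\begin{defi}\label{def:impact}
An \emph{impact solution} is a pair $(\varrho,V)\in C^\infty([0,T_*]\times\TT)$ which solves~\eqref{hard} with $p=0$, and such that
\begin{itemize}
\item $\varrho>0$, and $\varrho<1$ for $t<T_*$;
\item $\{\varrho(T_*)=1\}=\overline B$ for an open ball $B$, and $\Div V(T_*)<0$ on $\overline B$.
\end{itemize}
We write $(\rho_*,V_*)=(\varrho,V)(T_*)$. The \emph{plastic impulse} is the solution $P_*\in H^1_0(B)$ of $\Delta P_*=\Div V_*$ in $B$, extended by zero. It is positive in $B$.
\end{defi}

\begin{thm}\label{thm:hard}
Let $d=2$ or $3$.
\begin{enumerate}
\item[(i)] The initial values of impact solutions are dense, for the norm of $L^1\times L^2$, in the set of admissible data.
\item[(ii)] Every weak solution issued from such data coincides with $(\varrho,V,0)$ for $t<T_*$ and satisfies
\[
p\ \ge\ \delta_{t=T_*}\otimes P_*(x)\di x .
\]
In particular, no weak solution has a locally integrable pressure.
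\item[(iii)] For every $e\in[0,1]$, there is a weak solution with these data whose pressure has the atom $(1+e)P_*$ at time $T_*$. These solutions are pairwise distinct.
\end{enumerate}
Impact solutions also exist for $d=1$, and (ii) holds in that case too.
\end{thm}

The number $e$ is a restitution coefficient. The impact destroys the kinetic energy $\frac12(1-e^2)\|\nabla P_*\|_{L^2}^2$. By (ii), no approximation of~\eqref{hard} that converges to a weak solution can have equi-integrable pressures for these data. The singularity is in the time variable, since $\int_0^Tp\di t$ always belongs to $L^2(\TT)$ (Lemma~\ref{lem:impulse}).

\medskip
The next result shows that different continuations are really attained by the soft models. It concerns planar flows, that is $d=1$. These are also solutions on $\mathbb T^2$ and $\mathbb T^3$.

\begin{thm}\label{thm:selection}
Let $(\varrho,V)$ be an impact solution with $d=1$. Assume either that $\kappa=1$ and $\beta<\gamma+1$, or that $\kappa=0$ and $\gamma\ge3$. Then~\eqref{soft} has a global smooth solution with the data $(\varrho,V)(0)$, which do not depend on $\ep$. Every sequence $\ep\to0$ has a subsequence along which the densities and the particle trajectories converge locally uniformly, and the limit is a weak solution of~\eqref{hard}.

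For such a limit, let $L(t)$ be the length at time $t$ of the material interval which occupies $B$ at time $T_*$. There exist $s,c>0$ such that the following holds for $t\in[T_*,T_*+s]$.

\smallskip
\noindent I) Rebound {\rm ($\gamma\ge3$, and $\kappa=0$ or $\beta<\gamma$):}
\[
L(t)\ge L(T_*)+c\,(t-T_*).
\]

\noindent II) Plastic impact {\rm ($\kappa=1$ and $\gamma<\beta<\gamma+1$):}
\[
L(t)=L(T_*),\qquad\text{and the atom of $p$ at time $T_*$ is exactly }P_* .
\]
\end{thm}

For example, the exponents $(\gamma,\beta)=(3,2)$ and $(\gamma,\beta)=(3,7/2)$ give, from the same smooth data, two different solutions of the same limit system.

For planar flows and $\beta>\gamma+1$, the whole family of soft solutions converges (Proposition~\ref{prop:memory1d}). One might thus expect memory effects to restore uniqueness. In three dimensions they do not.

\begin{thm}\label{thm:cavity}
Let $\theta\ge0$, and consider~\eqref{memory} in $\RR^3$ with the data
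\[
\rho_0=\Lambda_0=\mathbf 1_{\{1<|x|^3<2\}},\qquad\rho_0u_0=-q_0\,\rho_0\,\frac{x}{|x|^3}.
\]
There is an explicit constant $q_c$, proportional to $\mu$, with the following property. For every $q_0>q_c$, there exist $T>T_*>0$ and a continuum of distributional solutions on $[0,T]$ which coincide up to time $T_*$, satisfy~\eqref{energy}, and have $\Pi\in L^1(0,T;L^2)$ and $\Lambda\in L^\infty(0,T;L^2)$.

One of them has $\Pi\ge0$, and thus also solves~\eqref{hard}. It loses a positive amount of kinetic energy at the instant $T_*$, although its pressure is integrable.
\end{thm}

\begin{remark}
The data of Theorem~\ref{thm:hard} are dense but special, since a whole ball becomes congested at once. We do not claim that impacts are generic. Theorem~\ref{thm:selection} leaves open the case $\beta=\gamma$, the case $\beta<\gamma<3$, and non-planar impacts.
\end{remark}

\section{Historical remarks}

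\noindent I -- {\it Viscous congestion models.}
Weak solutions of~\eqref{hard} were first constructed in~\cite{LM}, as limits of isentropic flows with pressure $\rho^n$, $n\to\infty$. The limit from~\eqref{soft} with constant viscosities is due to {\sc Bresch}, {\sc Perrin}, {\sc Zatorska}~\cite{BPZ} in one dimension, and to {\sc Perrin}, {\sc Zatorska}~\cite{PZ} in several dimensions, for $\gamma>3$. Inflow and outflow are treated in~\cite{PWZ}. In all these works the limit pressure is a measure. For a fixed singular law, equi-integrability of the pressure was proved by {\sc Feireisl}, {\sc Lu}, {\sc M\'alek}~\cite{FLM} and recently refined by {\sc Chaudhuri}, {\sc Oschmann}~\cite{CO}. Theorem~\ref{thm:hard} shows that such estimates cannot be uniform in $\ep$. Well-posedness for the one-dimensional hard system has been studied near travelling fronts by {\sc Dalibard} and {\sc Perrin}~\cite{DP}. Memory effects go back to {\sc Lefebvre-Lepot} and {\sc Maury}~\cite{LLM}, and were derived in several dimensions in~\cite{P16,BNP}. To our knowledge, neither a singular pressure nor a failure of uniqueness had been established for the viscous systems~\eqref{hard} and~\eqref{memory}.

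\medskip
\noindent II -- {\it Collision laws.}
Without viscosity, it is well understood that the constrained Euler equations of~\cite{BBCR} need a collision law. Sticky collisions are used in~\cite{Ber,MP}, and a microscopic derivation is given in~\cite{P26}. The formation of congestion in the soft model is studied in~\cite{BR}. For finitely many degrees of freedom, {\sc Paoli} and {\sc Schatzman}~\cite{PS} showed that the damping in a penalization fixes the restitution coefficient of the limit. Theorem~\ref{thm:selection} is a counterpart of this fact for a viscous continuum. A related non-uniqueness, for a rigid body touching a wall in a viscous fluid, is due to {\sc Starovoitov}~\cite{St}.

\medskip
\noindent III -- {\it Origin of the tools.}
Lemma~\ref{lem:ws} follows the weak--strong uniqueness argument of {\sc Feireisl}, {\sc Lu}, {\sc Novotn\'y}~\cite{FLN}. The bounds of Section~\ref{sec:soft} are in the spirit of {\sc Kazhikhov}, {\sc Shelukhin}~\cite{KS}. The functional of Section~\ref{sec:pressure} is a modulated, backward-in-time version of the dispersion identity of gas dynamics~\cite{Che,Se}. Maximum principles for the one-dimensional stress appear in~\cite{CDNP}. The collapse of a void is {\sc Rayleigh}'s problem~\cite{Ray}, and its persistence above a critical Reynolds number was found by {\sc Zababakhin}~\cite{Za}.

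\section{Structural properties of the hard system}\label{sec:hard}

\subsubsection*{Impulses and existence}

For $\zeta$ smooth in space and Lipschitz in time, the momentum equation gives, for almost every $t$,
\begin{equation}\label{virial}
\int_{[0,t]\times\TT}\Div\zeta\di p=\mathcal V_t(\rho,u;\zeta):=\Big[\int\rho u\cdot\zeta\Big]_0^t+\int_0^t\!\!\int\Big(2\mu\,\D u:\D\zeta-\rho u\cdot(\partial_t\zeta+u\cdot\nabla\zeta)\Big).
\end{equation}

\begin{lem}\label{lem:impulse}
For a weak solution, $\rho u$ has one-sided weak limits in $L^2$ at every time. With the convention $(\rho u)(0-)=\rho_0u_0$,
\[
(\rho u)(t+)-(\rho u)(t-)=-\nabla P_t,
\]
where the atom $P_t\ge0$ of $p$ at time $t$ belongs to $H^1(\TT)$. For every $T$, the spatial marginal of $p$ on $[0,T]\times\TT$ belongs to $L^2(\TT)$.
\end{lem}

\begin{proof}
By~\eqref{virial}, $t\mapsto\int\rho u\cdot\zeta$ has locally bounded variation for each smooth $\zeta(x)$, and its jump at time $t$ is $\int\Div\zeta\di P_t$. Since $\rho u\in L^\infty L^2$, this gives the first claims. For the last one, take $\zeta=\nabla\Delta^{-1}(\varphi-\int\varphi)$. As $\rho u\otimes u\in L^1L^2$, we obtain $|\int_{[0,t]\times\TT}\varphi\di p|\le C\|\varphi\|_{L^2}$.
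\end{proof}

\begin{prop}[Lions, Masmoudi]\label{prop:LM}
For $d=2,3$ and admissible data, a weak solution exists.
\end{prop}

\begin{proof}
Let $(\rho_n,u_n)$ be finite energy weak solutions of the isentropic equations with pressure $\rho^n$ and the given data. The main theorem of~\cite{LM} provides a subsequence such that, locally in time,
\begin{gather*}
\rho_n\to\rho\ \text{ in }C_tL^q\ (q<\infty),\qquad \rho_nu_n\to\rho u\ \text{ in }L^2L^q\ (q<2),\\
u_n\rightharpoonup u\ \text{ in }L^2H^1,\qquad\rho_n^n\rightharpoonup p\ \text{ as measures}.
\end{gather*}
The limit satisfies $0\le\rho\le1$ and the equations, and~\eqref{energy} follows by lower semicontinuity. The exclusion relation is also proved in~\cite{LM}. We check it in the form~\eqref{excl}, because we need it up to $t=0$.

Let $\zeta_n=\nabla\Delta^{-1}(\rho_n-M)$ and $\zeta=\nabla\Delta^{-1}(\rho-M)$, so that $\partial_t\zeta_n=-\nabla\Delta^{-1}\Div(\rho_nu_n)$. By interpolation, $\rho_nu_n\to\rho u$ in $L^2L^4$. Hence, along a further subsequence and for almost every $t$,
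\[
\int_0^t\!\!\int\rho_n^n(\rho_n-M)=\mathcal V_t(\rho_n,u_n;\zeta_n)\longrightarrow\mathcal V_t(\rho,u;\zeta).
\]
Since $\rho^{n+1}\ge\rho^n-1/n$, it follows that $(1-M)\,p([0,t]\times\TT)\le\mathcal V_t(\rho,u;\zeta)$. On the other hand, \eqref{virial} applied to $\eta_k*\zeta$ gives $\int_{[0,t]\times\TT}(\eta_k*\rho-M)\di p\to\mathcal V_t(\rho,u;\zeta)$. Subtracting yields~\eqref{excl}.
\end{proof}

\subsubsection*{The flow before the impact}

Impact solutions are obtained by prescribing the velocity at the initial time and the density at the final time.

\begin{lem}\label{lem:construct}
Let $\rho_*$ and $u_0$ be smooth, with $0<\rho_*\le1$, $\{\rho_*=1\}=\overline B$ and $\Div u_0<0$ on $\overline B$. For every small $T_*$, there is an impact solution with $V(0)=u_0$ and $\varrho(T_*)=\rho_*$. Moreover $\|\varrho(0)-\rho_*\|_{L^\infty}\le CT_*$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of fields $V$ with $V(0)=u_0$ whose norm in the parabolic H\"older space $C^{5/4,\,5/2}([0,T_*]\times\TT)$ is at most $R_0$. If $T_*$ is small in terms of $R_0$, then $V-u_0$ has norm at most $1$ in $C^0_tC^2_x$ and in $C^{1/4}_tC^0_x$.

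Given $V\in\mathcal C$, solve $\partial_t\varrho+\Div(\varrho V)=0$ \emph{backward} from $\varrho(T_*)=\rho_*$. Then $\varrho$ is Lipschitz and bounded below, with bounds independent of $R_0$. Next solve \emph{forward} the linear parabolic system
\[
\varrho\,(\partial_t\widetilde V+V\cdot\nabla\widetilde V)=2\mu\,\Div\D\widetilde V,\qquad\widetilde V(0)=u_0 .
\]
The Schauder estimates~\cite{LSU} bound $\widetilde V$ in $C^{5/4,\,5/2}$ by a constant independent of $R_0$ and of $T_*\le1$. We take this constant as $R_0$. The set $\mathcal C$ is convex and compact in $C^0_tC^2_x$, and $V\mapsto\widetilde V$ is continuous on it. So there is a fixed point. It is smooth by bootstrap, since the continuity equation loses one derivative and the parabolic system gains two.

Let $\mathcal U$ be a neighborhood of $\overline B$ on which $\Div u_0\le-c<0$. For small $T_*$, we have $\Div V<0$ along every trajectory ending in $\mathcal U$, so $\varrho$ increases strictly along it. Along the other trajectories, $\varrho\le\max_{\TT\setminus\mathcal U}\rho_*+CT_*<1$. Thus $\varrho<1$ for $t<T_*$.
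\end{proof}

\begin{lem}\label{lem:ws}
Let $(\varrho,V)$ be an impact solution. Every weak solution with the same initial data equals $(\varrho,V,0)$ on $[0,T_*)$.
\end{lem}

\begin{proof}
We work on $[0,T']$ with $T'<T_*$, where $c\le\varrho\le1-c$. Set $w=u-V$, $r=\rho-\varrho$, $\dot V=\partial_tV+V\cdot\nabla V$, and
\[
\mathcal K=\int\rho|w|^2,\qquad\mathcal H=\int\rho\log\frac\rho\varrho,\qquad\mathcal N=(\mathcal K+\mathcal H)^{1/2},\qquad\mathcal R(t)=\int_0^t\mathcal N\,\big(\mathcal N+\|\D w\|_{L^2}\big).
\]
As $\int r=0$, $\mathcal H$ is comparable to $\|r\|_{L^2}^2$. The Korn and Poincar\'e inequalities give $\|w\|_{H^1}\le C(\|\D w\|_{L^2}+\mathcal N)$.

The density is bounded, so it is a renormalized solution~\cite{Li}. Therefore
\begin{equation}\label{ws1}
\mathcal H(t)=-\int_0^t\!\!\int r\,(\Div w+w\cdot\nabla\log\varrho)\le C\mathcal R(t).
\end{equation}
Combine~\eqref{energy}, \eqref{virial} with $\zeta=V$, the continuity equation tested with $|V|^2/2$, and the equation $\varrho\dot V=2\mu\,\Div\D V$. This gives
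\begin{align}
\frac12\mathcal K(t)+2\mu\int_0^t\|\D w\|_{L^2}^2
&\le-\int_{[0,t]\times\TT}\Div V\di p-\int_0^t\!\!\int\big(r\,\dot V\cdot w+\rho\,w\cdot(w\cdot\nabla V)\big)\nonumber\\
&\le C\,p([0,t]\times\TT)+C\mathcal R(t).\label{ws2}
\end{align}
To estimate the pressure, use $\nabla\Delta^{-1}(\eta_k*\rho-\varrho)$ in~\eqref{virial}, and subtract the continuity equation tested with the product of this field and $V$. Let $k\to\infty$ and use~\eqref{excl}. With $\zeta=\nabla\Delta^{-1}r$, we find
\[
\int_{[0,t]\times\TT}(1-\varrho)\di p=\int\rho w\cdot\zeta\,(t)+\int_0^t\!\!\int\Big(2\mu\,r\,\Div w+r\,\dot V\cdot\zeta+\rho\,\zeta\cdot(w\cdot\nabla V)-\rho w\cdot(\partial_t\zeta+u\cdot\nabla\zeta)\Big).
\]
Here $\partial_t\zeta=-\nabla\Delta^{-1}\Div(\rho w+rV)$, so that $\|\zeta\|_{H^1}+\|\partial_t\zeta\|_{L^2}\le C\mathcal N$. Since $|r|\le1$, we also have $\|\nabla\zeta\|_{L^3}\le C$, whence $|\int\rho w\cdot(w\cdot\nabla\zeta)|\le C\mathcal K^{1/2}\|w\|_{L^6}$. Thus
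\[
p([0,t]\times\TT)\le C\,\mathcal K(t)^{1/2}\mathcal H(t)^{1/2}+C\mathcal R(t).
\]
Together with~\eqref{ws1} and~\eqref{ws2}, this yields $\mathcal N(t)^2+\int_0^t\|\D w\|_{L^2}^2\le C\mathcal R(t)$. The Young and Gronwall inequalities give $\mathcal N=0$, and then $p=0$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:hard}}

(i) Admissible data can be approximated by smooth data with $0<\rho<1$. In an arbitrarily small ball we modify the density, so that it equals $1$ exactly on a concentric closed ball. We also add to the velocity a small compactly supported field, so that its divergence is negative there. Lemma~\ref{lem:construct} then applies, and $T_*$ can be taken arbitrarily small.

\smallskip
(ii) By Lemma~\ref{lem:ws}, $\rho(T_*)=\rho_*$ and $(\rho u)(T_*-)=\rho_*V_*$. Let $P$ be the atom of $p$ at $T_*$. Take $0\le\varphi\in C_c^\infty(B)$. The function $f(t)=\int\rho\varphi$ is at most $\int\varphi=f(T_*)$, and $f'=\int\rho u\cdot\nabla\varphi$. By Lemma~\ref{lem:impulse},
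\begin{equation}\label{super}
0\ge f'(T_*+)=\int(V_*-\nabla P)\cdot\nabla\varphi=\int\nabla(P_*-P)\cdot\nabla\varphi .
\end{equation}
So $P-P_*$ is superharmonic in $B$. Its trace on $\partial B$ is non-negative, and therefore $P\ge P_*$.

\smallskip
(iii) Let $u^e=V_*-(1+e)\nabla P_*$. Since $\rho_*=1$ on $B$ and $\int V_*\cdot\nabla P_*=\int|\nabla P_*|^2$,
\begin{equation}\label{loss}
\int\rho_*|u^e|^2=\int\rho_*|V_*|^2-(1-e^2)\int|\nabla P_*|^2 .
\end{equation}
Take a weak solution starting from $(\rho_*,u^e)$ at time $T_*$, given by Proposition~\ref{prop:LM}. We claim that the atom $P'$ of its pressure at the initial time is zero. By~\eqref{excl} and Lemma~\ref{lem:impulse}, $P'\in H^1_0(B)$. The energy inequality and lower semicontinuity give $\int\rho_*|u^e-\nabla P'|^2\le\int\rho_*|u^e|^2$. Hence
\[
\int|\nabla P'|^2\le2\int u^e\cdot\nabla P'=2e\int P'\,\Div V_*\le0,
\]
which proves the claim.

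Now concatenate $(\varrho,V,0)$ with this solution, and add the atom $(1+e)P_*$ at time $T_*$. The atom balances the jump $-(1+e)\nabla P_*$ of the momentum. It satisfies~\eqref{excl}, because it is supported in $\{\rho_*=1\}$. The energy inequality follows from~\eqref{loss}. We have obtained a weak solution with $(\rho u)(T_*+)=\rho_*u^e$, and these values are distinct. \qed

\section{Structural properties of the soft system}\label{sec:soft}

In this section and the next two, $d=1$, $\nu=2\mu$ and $\ep\le1$. We use the mass coordinate $m\in\RR/M\mathbb Z$, the position $X(t,m)$ of the particles, the specific volume $v=1/\rho$ and the \emph{gap} $h=v-1$. Then $\int h\di m=1-M$, and~\eqref{soft} becomes
\begin{equation}\label{lag}
X_t=u,\qquad X_m=v,\qquad h_t=u_m,\qquad u_t=\sigma_m,\qquad\sigma=A(h)\,u_m-p_\ep,
\end{equation}
where $p_\ep=\ep h^{-\gamma}$, $\lambda_\ep=\kappa\ep h^{-\beta}$ and $A=(\nu+\lambda_\ep)/v$. We set
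\[
H(h)=\frac{\ep\,h^{1-\gamma}}{\gamma-1},\qquad\ell(h)=\int_h^\infty\frac{\kappa\,\ep\,s^{-\beta}}{1+s}\di s,\qquad\Theta(h)=\nu\log(1+h)-\ell(h).
\]
Thus $\Theta'=A$. For bounded $h$, $\ell(h)$ is comparable to $\kappa\ep h^{1-\beta}$. The time integrals $W=\int_0^t\sigma$ and $N=\int_0^tp_\ep$ satisfy
\begin{equation}\label{W}
W=\Theta(h)-\Theta(h_0)-N,\qquad W_m=u-u_0 .
\end{equation}

\subsubsection*{Uniform estimates}

\begin{lem}\label{lem:bounds}
Let $\kappa=1$, or $\kappa=0$ and $\gamma\ge3$. For smooth data with $0<\rho_0<1$, System~\eqref{lag} has a global smooth solution. On each interval $[0,T]$, uniformly in $\ep$,
\begin{gather}
\int(u^2+H)\di m+\int_0^T\!\!\int u_m^2\le C,\qquad h+\ell+N+|W|\le C,\label{b1}\\
|h(t,m)-h(t',m')|\le C\big(|m-m'|^{1/2}+|t-t'|^{1/4}\big).\label{b2}
\end{gather}
Moreover $W$ and $N$ are uniformly $\frac12$-H\"older continuous in $m$.
\end{lem}

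\begin{proof}
We argue on the interval of existence of the local smooth solution. The energy identity is
\[
\Dt\int\Big(\frac{u^2}2+H\Big)+\int A\,u_m^2=0 .
\]
With~\eqref{W}, it gives $|W(t,m)-W(t,m')|\le C|m-m'|^{1/2}$.

\emph{Pointwise bounds.} Let $G(h)=\int_1^hsA(s)\di s$. Then
\[
\Dt\int Wh=\Dt\int G(h)-(\gamma-1)\int H-\int(u-u_0)\,u .
\]
The oscillation of $W$ in $m$ is bounded, so $(1-M)\,W(t,m)=\int G(h)\di m+O(1)$. We have $G(h)\le Ch$. Splitting the integral defining $G$ at $s=\eta$, we also have $G(h)\ge-C_\eta-\eta\,\ell(h)$ for every $\eta\in(0,1)$. Consequently
\[
-C_\eta-C\eta\max_m\ell\le W\le C .
\]
Where $h\ge1$, $\ell$ is bounded. Where $h\le1$, \eqref{W} gives $\ell\le C-W$. Choosing $\eta$ small, we conclude that $\ell+|W|\le C$.

Let $h_1=\max(1,\max h_0)$. If $h(t,m)>h_1$, let $t'<t$ be the last time at which $h(\cdot,m)=h_1$. On $[t',t]$ we have $p_\ep\le1$, so $\Theta(h(t,m))-\Theta(h_1)\le C+T$ by~\eqref{W}. Thus $h\le C$, and then $N\le C$ by~\eqref{W}. Since $A\ge\nu/v\ge c$, this proves~\eqref{b1}.

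\emph{H\"older bounds.} Denote by $[\,\cdot\,]$ the difference of the values at two fixed points $m$ and $m'$. By~\eqref{W}, $[\Theta]=[N]+g$ with $|g|\le g_0:=C|m-m'|^{1/2}$. As $\Theta$ is increasing and $p_\ep$ is decreasing in $h$, the signs of $\partial_t[N]$ and $[\Theta]$ are opposite. So $|[N]|$ decreases whenever it exceeds $g_0$. It follows that $|[N]|\le g_0$ and $|[\Theta]|\le2g_0$, and then $|[h]|\le Cg_0$ because $\Theta'\ge c$. The estimate in time follows by averaging $h_t=u_m$ over an interval of length $|t-t'|^{1/2}$.

\emph{Continuation.} At fixed $\ep$, the gap is bounded away from zero. If $\kappa=1$, this follows from $\ell\le C$. If $\gamma\ge3$, it follows from~\eqref{b2} and $\int H\le C$, because $|m|^{(1-\gamma)/2}$ is not integrable near $0$. Hence $u_t=(Au_m-p_\ep)_m$ is uniformly parabolic with H\"older coefficients, and the usual bootstrap of Schauder estimates extends the solution.
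\end{proof}

\subsubsection*{Limit $\ep\to0$}

Assume the hypotheses of Theorem~\ref{thm:selection}. By~\eqref{b2}, along a subsequence, $h$ and $X$ converge locally uniformly. We denote the limit gap by $h^\circ$. The Eulerian densities then converge locally uniformly as well.

If $\kappa=1$, put $\vartheta=(\beta-1)/\gamma<1$. Then $\ell\le C\ep^{1-\vartheta}p_\ep^{\vartheta}$ tends to zero in $L^1$, and hence in $L^2$. The functions $N$ are bounded, monotone in $t$ and equicontinuous in $m$, so they are compact in $L^2$. Thus $W$ converges in $L^2$. As $W$ is bounded in $L^2H^2$, $u=u_0+W_m$ converges strongly in $L^2$, and we can pass to the limit in the convective term.

For a test function $\varphi(t,x)$, the contribution of the bulk viscosity is
\[
\iint\lambda_\ep u_m\,\varphi_x(t,X)\di m\di t=\frac{\kappa\ep}{\beta-1}\Big(\iint h^{1-\beta}(\varphi_{xt}+u\varphi_{xx})\di m\di t+\int h_0^{1-\beta}\varphi_x\di m\Big)\longrightarrow0 .
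\]
The pressures are bounded in $L^1$, and they tend to zero locally uniformly in $\{\rho<1\}$. Their limit is therefore a measure supported in $\{\rho=1\}$, and~\eqref{excl} holds. The energy inequality passes to the limit. This proves the first part of Theorem~\ref{thm:selection}.

Let $(\bar X,\bar u,\bar v,\bar h)$ be the Lagrangian description of $(\varrho,V)$, and let $[m_-,m_+]$ be the interval on which $\bar h(T_*)=0$. By Lemma~\ref{lem:ws}, $h^\circ=\bar h$ for $t\le T_*$. Moreover
\begin{equation}\label{length}
L(t)-L(T_*)=\int_{m_-}^{m_+}h^\circ(t,m)\di m .
\end{equation}

\section{Dominant pressure regime $\gamma>\beta$}\label{sec:pressure}

Here $\gamma\ge3$, and either $\kappa=0$ or $\beta<\gamma$. When $\kappa=0$, all terms containing $\beta$ are to be omitted. The elastic energy is of order one when the gap is of the order of
\[
\tau_\ep=\ep^{1/(\gamma-1)} .
\]
The main difficulty is to show that the soft solution reaches this scale throughout the layer at the same time. Otherwise the layer could be stopped gradually, by a compaction front, and not rebound.

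\subsection{Approach to the impact}

\begin{lem}\label{lem:approach}
For $\tau=T_*-t\in(0,T_*]$,
\[
\|X(t)-\bar X(t)\|_{L^2}\le C\,\tau\,(\tau_\ep/\tau)^{(\gamma-1)/2}.
\]
\end{lem}

\begin{proof}
Since $\bar h_t<0$ near $\{T_*\}\times[m_-,m_+]$ and $\bar h>0$ elsewhere, we have $\bar h\ge c\tau$. Taylor's formula gives $\bar h+\tau\bar h_t\ge\bar h(T_*)-C\tau^2\ge-C\tau^2$. So we can fix $K\ge1$ such that
\[
\omega=\frac1\tau+K\qquad\text{satisfies}\qquad b:=\bar h_t+\omega\bar h\ge0 .
\]
Note that $0\le\omega^2-\omega'\le2K\omega$. It follows that
\begin{equation}\label{bt}
b_t\le C+\omega b,\qquad(b+\omega)_t\le C+\omega(b+\omega).
\end{equation}
Let $Y=X-\bar X$. It vanishes at $t=0$ and has zero mean, by conservation of momentum. Put
\[
z=Y_t+\omega Y,\qquad r=\log(v/\bar v),\qquad\Phi(r)=\ee^r-1-r .
\]
The derivative $z_m$ has two expressions,
\begin{equation}\label{zm}
z_m=u_m+\omega h-b=v\,r_t+(b+\omega)(\ee^r-1).
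\end{equation}
We also have $Y_{tt}=(\nu r_t+\lambda_\ep u_m/v-p_\ep)_m$. Hence
\[
\Dt\int\frac{z^2}2=\omega\int z^2-(\omega^2-\omega')\int Yz-\int\Big(\nu r_t+\frac{\lambda_\ep}vu_m-p_\ep\Big)z_m .
\]
We treat the three stresses separately, using~\eqref{zm}. Recall that $H_t=-p_\ep u_m$, $\ell_t=-\lambda_\ep u_m/v$ and $p_\ep h=(\gamma-1)H$. Then
\begin{align*}
-\nu\,r_t\,z_m&\le-\nu\,(b+\omega)\,\partial_t\Phi(r),\\
p_\ep z_m&=-H_t+(\gamma-1)\,\omega H-p_\ep b\le-H_t+(\gamma-1)\,\omega H,\\
-\frac{\lambda_\ep}v\,u_mz_m&=-\frac{\lambda_\ep}v\,u_m(u_m+\omega h)-b\,\ell_t\le\frac14\,\omega^2\lambda_\ep h^2-b\,\ell_t .
\end{align*}
This leads us to the functional
\[
\mathcal Q=\int\Big(\frac{z^2}2+H+\nu\,(b+\omega)\,\Phi(r)+b\,\ell\Big)\di m,
\]
whose four terms are non-negative. We have $\ell\le CH$, because $h\le C$ and $\beta<\gamma$. Using~\eqref{bt} and $\gamma-1\ge2$, we obtain
\[
\mathcal Q'\le\big((\gamma-1)\omega+C\big)\mathcal Q+2K\omega\|Y\|_{L^2}\|z\|_{L^2}+\frac{\omega^2}4\int\lambda_\ep h^2 .
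\]
By the Poincar\'e inequality, $\|Y\|_{L^2}^2\le C\|v-\bar v\|_{L^2}^2\le C\int\Phi(r)\le C\mathcal Q/\omega$. The middle term is thus at most $C\tau^{-1/2}\mathcal Q$. In the last term, we distinguish $h\le\tau$ from $h>\tau$ and find
\[
\omega^2\lambda_\ep h^2\le C\tau^{\gamma-\beta-1}H+C\ep\,(\tau^{-2}+\tau^{-\beta}).
\]
Altogether,
\[
(\tau^{\gamma-1}\mathcal Q)'\le C\big(\tau^{-1/2}+\tau^{\gamma-\beta-1}\big)\,\tau^{\gamma-1}\mathcal Q+C\ep\,\big(\tau^{\gamma-3}+\tau^{\gamma-\beta-1}\big).
\]
All the powers of $\tau$ in parentheses on the right are integrable, and $\mathcal Q(0)\le C\ep$. Gronwall's lemma gives $\mathcal Q\le C\ep\,\tau^{1-\gamma}=C(\tau_\ep/\tau)^{\gamma-1}$.

Finally, $Y_t=z-\omega Y$ implies $\Dt\big(\|Y\|_{L^2}/\tau\big)\le\|z\|_{L^2}/\tau$. Integration in time concludes the proof.
\end{proof}

\subsection{Rebound: proof of Theorem~\ref{thm:selection}, case I}

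Let $\phi(m)=(m-m_-)(m_+-m)$, $t_1=T_*-\tau_\ep$, and
\[
I(t)=\int_{m_-}^{m_+}h\,\phi\di m,\qquad\text{so that}\qquad I'(t)=-\int_{m_-}^{m_+}u\,\phi'\di m .
\]
The energy gives $|I'|\le C_0$. Since $h=\bar h+Y_m$ and $\phi$ vanishes at $m_\pm$, Lemma~\ref{lem:approach} gives
\begin{equation}\label{gap}
I(t_1)=\int_{m_-}^{m_+}(\bar h\phi-Y\phi')(t_1)\di m\le C_1\tau_\ep .
\end{equation}

\paragraph{Almost convexity of $I$.}
Write $\{f\}=f(t)-f(t_1)$. By~\eqref{W} and an integration by parts,
\[
I'(t)=J(t)+\mathcal E(t),\qquad J(t)=I'(t_1)+2\int_{t_1}^t\!\int_{m_-}^{m_+}p_\ep,
\]
where
\[
\mathcal E=(m_+-m_-)\big(\{W\}(m_-)+\{W\}(m_+)\big)-2\int_{m_-}^{m_+}\big(\nu\{\log v\}-\{\ell\}\big).
\]
We claim that
\begin{equation}\label{small}
\lim_{s\to0}\ \limsup_{\ep\to0}\ \sup_{t_1\le t\le T_*+s}|\mathcal E(t)|=0 .
\end{equation}
The term $\{\log v\}$ is small by~\eqref{b2}. With $\vartheta=(\beta-1)/(\gamma-1)<1$, we have $\int\ell\le C\ep^{1-\vartheta}\int H^\vartheta\to0$, uniformly in time. For the boundary terms, fix a small $\eta>0$. Replacing $m_\pm$ by $m_\pm\pm\eta$ changes $\{W\}$ by at most $C\eta^{1/2}$. At these two points $\bar h(T_*)>0$. By~\eqref{b2}, the gap therefore stays above some $c(\eta)>0$ there, provided that $s$ and $\ep$ are small. Then~\eqref{W} gives $|\{W\}|\le C(s+\tau_\ep)^{1/4}+C(\eta)\,\ep$ at these points. Since $\eta$ is arbitrary, \eqref{small} follows.

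\paragraph{A positive outgoing velocity.}
Jensen's inequality for the weight $\phi$ gives $J'\ge c_0\,\ep I^{-\gamma}$. Fix $c_*\in(0,1)$ so small that
\[
\frac{c_0}{c_*\,(C_1+2)^{\gamma}}>C_0+1 .
\]
By~\eqref{small}, there is $s>0$ such that $|\mathcal E|\le c_*/2$ on $[t_1,T_*+s]$ for all small $\ep$. Let $t_2=t_1+\tau_\ep/c_*$, and suppose that $J(t_2)\le c_*$. As $J$ is increasing, $I'\le2c_*$ on $[t_1,t_2]$. By~\eqref{gap}, $I\le(C_1+2)\tau_\ep$ on this interval. Since $\ep\tau_\ep^{1-\gamma}=1$, we get
\[
J(t_2)\ge-C_0+\frac{c_0}{c_*\,(C_1+2)^\gamma}>1,
\]
a contradiction. Hence $J>c_*$ and $I'\ge c_*/2$ on $[t_2,T_*+s]$. Letting $\ep\to0$, we obtain
\[
\int_{m_-}^{m_+}h^\circ\phi\di m\ge\frac{c_*}2\,(t-T_*),\qquad T_*\le t\le T_*+s .
\]
In view of~\eqref{length}, this proves case I. \qed

\section{Dominant bulk viscosity regime $\beta>\gamma$}\label{sec:bulk}

Here $\kappa=1$. The rebound is prevented by a maximum principle for the stress.

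\begin{lem}\label{lem:max}
Let $\beta>\gamma$. There are numbers $\alpha_\ep\to0$ with the following property. If $\sigma\le0$ on the parabolic boundary of a rectangle $[t_0,t']\times[m_1,m_2]$ with $t'\le T$, then $u_m\le\alpha_\ep$ in this rectangle.
\end{lem}

\begin{proof}
Primes on $A$ and $p_\ep$ denote derivatives in $h$, and both are negative. By~\eqref{lag},
\begin{equation}\label{sigma}
\sigma_t-A\,\sigma_{mm}=u_m\big(|p_\ep'|-|A'|\,u_m\big),\qquad u_m=\frac{\sigma+p_\ep}A .
\end{equation}
We have $|p'_\ep|=\gamma p_\ep/h$ and $|A'|=\beta\lambda_\ep/(hv)+A/v$. Thus $A/|A'|$ is bounded both by $v$ and by $h(\nu+\lambda_\ep)/(\beta\lambda_\ep)$. Using $\gamma<\beta$ and $h\le C$, we find
\[
\frac{A\,|p'_\ep|}{|A'|}-p_\ep\le C\min\big(\ep h^{-\gamma-1},\,h^{\beta-\gamma}\big),\qquad
\frac{p_\ep}A\le C\min\big(\ep h^{-\gamma},\,h^{\beta-\gamma}\big).
\]
The right-hand sides are bounded, uniformly in $h\in(0,C]$, by a number $\alpha'_\ep$ which tends to zero. Wherever $\sigma>\alpha'_\ep$, we have $u_m>0$ and the right-hand side of the first equation in~\eqref{sigma} is negative. The maximum principle gives $\sigma\le\alpha_\ep'$ in the rectangle. As $A\ge c$, it follows that $u_m\le C\alpha'_\ep$.
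\end{proof}

\subsection{Case $\gamma<\beta<\gamma+1$: proof of Theorem~\ref{thm:selection}, case II}

The set $\mathcal O=\{t>0,\ h^\circ>0\}$ is open. On its compact subsets, the equation $u_t=(Au_m-p_\ep)_m$ is uniformly parabolic, and by~\eqref{b2} its coefficients are uniformly H\"older continuous. The interior Schauder estimates for equations in divergence form~\cite[Chapter IV]{Lieb} show that $u_m$ is locally equicontinuous in $\mathcal O$. So $\sigma$ converges locally uniformly in $\mathcal O$ to a continuous function $\sigma^\circ$. For $t\le T_*$, this function equals $\nu\bar u_m/\bar v$.

Choose $\eta>0$ and $t_0\in(0,T_*)$ such that $\bar u_m<0$ on $[t_0,T_*]\times[m_--\eta,m_++\eta]$. If $s>0$ is small, the parabolic boundary of
\[
[t_0,T_*+s]\times[m_--\eta,m_++\eta]
\]
is a compact subset of $\mathcal O$ on which $\sigma^\circ<0$. For small $\ep$, Lemma~\ref{lem:max} then gives $h_t\le\alpha_\ep$ in this rectangle. Thus $h^\circ$ is non-increasing in time there, and it vanishes on $[T_*,T_*+s]\times[m_-,m_+]$. By~\eqref{length}, $L$ is constant.

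Finally, let $\varphi\in C_c^\infty(B)$. The trajectories are continuous, so $\rho=1$ on the support of $\varphi$ for $t$ slightly larger than $T_*$. Hence~\eqref{super} is an equality, and $P-P_*$ is harmonic in $B$. As $P\in H^1$ is supported in $\overline B$, we conclude that $P=P_*$. \qed

\subsection{Case $\beta>\gamma+1$}

\begin{prop}\label{prop:memory1d}
Let $\kappa=1$ and $\beta>\gamma+1$. For all smooth planar data with $0<\rho_0<1$, the whole family of densities converges locally uniformly as $\ep\to0$.
\end{prop}

\begin{proof}
The bound $\ell\le C$ gives $h\ge c\,\ep^{1/(\beta-1)}$. Therefore $p_\ep$, $N$ and $\ell h$ tend to zero uniformly. Let $X$ and $\widetilde X$ correspond to two values of $\ep$ tending to zero. By~\eqref{W} and the monotonicity of the logarithm,
\[
\frac12\Dt\int|X-\widetilde X|^2=-\int(W-\widetilde W)(h-\tilde h)\le\int(\ell h+\tilde\ell\,\tilde h)+o(1)=o(1).
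\]
So $X$ is a Cauchy family in $L^\infty L^2$, and~\eqref{b2} gives the conclusion.
\end{proof}

\section{Collapse of a cavity}\label{sec:cavity}

We prove Theorem~\ref{thm:cavity}. Let $\nu=2\mu$ and $r=|x|$. Given a radius $R(t)>0$, put
\[
S=(1+R^3)^{1/3},\qquad q=R^2\dot R,\qquad k=\frac1R-\frac1S,
\]
and define
\[
\rho=\mathbf 1_{\{R<r<S\}},\qquad u=\frac{q\,x}{\max(r,R)^3},\qquad
\Pi=\rho\,\Big[\dot q\Big(\frac1r-\frac1S\Big)-\frac{q^2}2\Big(\frac1{r^4}-\frac1{S^4}\Big)\Big].
\]
The two spheres move with the fluid, so the continuity equation holds. The velocity is a Lipschitz gradient field, with $\Div u=3(\dot R/R)\mathbf 1_{\{r<R\}}$. Hence the viscous force is $\nu\nabla\Div u$. In the shell, $\partial_tu+u\cdot\nabla u+\nabla\Pi=0$. The momentum equation therefore holds in $\RR^3$ if and only if $\Pi-\nu\,\Div u$ has no jump, that is
\begin{equation}\label{RP}
\dot q\,k-\frac{q^2}2\Big(\frac1{R^4}-\frac1{S^4}\Big)=-3\nu\,\frac{\dot R}R .
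\end{equation}
The kinetic energy is $2\pi y^2$ with $y=|q|\sqrt k$, and the rate of dissipation is $12\pi\nu R\dot R^2$. Where $\dot R\ne0$, \eqref{RP} is equivalent to the energy balance, which reads
\[
\dot y=-|\dot R|\,\Gamma'(R),\qquad\Gamma(R)=3\nu\int_0^R\frac{\di r}{r\sqrt{k(r)}} .
\]
This integral converges, since $k(r)\sim1/r$ near $0$.

\paragraph{Collapse and re-expansion.}
Let $q_c=\Gamma(1)/\sqrt{k(1)}$. Start from $R=1$ and $q=-q_0$, with $q_0>q_c$. Then
\[
y=y_*+\Gamma(R),\qquad y_*=q_0\sqrt{k(1)}-\Gamma(1)>0 .
\]
As $|\dot R|=y/(R^2\sqrt k)$, the radius vanishes at a finite time $T_*$. The energy $2\pi y_*^2$ is then concentrated at the origin. We continue the solution in two ways.
\begin{itemize}
\item For any $y_+\in[y_*/2,y_*]$, we let the cavity reopen, with $\dot R>0$ and $y=y_+-\Gamma(R)$.
\item We keep $R=0$, with $\rho=\mathbf 1_{\{r<1\}}$, $u=0$ and $\Pi=0$.
\end{itemize}
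Near $T_*$, on each side where $R>0$, the radius is comparable to $|t-T_*|^{2/5}$. We have $|q|\le CR^{1/2}$, and $|\dot q|\le CR^{-2}$ by~\eqref{RP}. It follows that
\[
\|\nabla u\|_{L^2}^2+\|\Pi\|_{L^2}\le CR^{-2}\le C|t-T_*|^{-4/5},\qquad\|\rho u\|_{L^1}\le C|q|\longrightarrow0 .
\]
So all fluxes are integrable in time, and $\rho$ and $\rho u$ are continuous in $L^1$ at $T_*$. The equations therefore hold across $T_*$. Inequality~\eqref{energy} holds because $y_+\le y_*$.

\paragraph{The memory variable.}
Label the particles of the shell by their direction and by $\xi=r^3-R^3\in(0,1)$. The flow preserves the measure there. We set $\Lambda=0$ outside the shell and, along trajectories,
\[
\Lambda(t,\xi)=\ee^{-\theta t}\Big(1+\int_0^t\ee^{\theta s}\,\Pi(s,\xi)\di s\Big).
\]
Then $\Lambda\in L^\infty L^2$ solves its equation, and $(1-\rho)\Lambda=0$. It remains to check that $\Lambda\ge0$.

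In the shell, $-\Delta\Pi=6q^2/r^6\ge0$. By~\eqref{RP} and the maximum principle,
\[
\Pi\ge-3\nu\,\frac{\dot R}R\,w(\xi,R),\qquad w=\frac{1/r-1/S}{1/R-1/S}\in[0,1].
\]
In particular $\Pi\ge0$ during the collapse. This settles the solution which stays at rest, and proves the last assertion of the theorem.

For the other solutions, let $s_-(R)<T_*<s_+(R)$ be the two times at which the radius equals $R$. For $t$ slightly larger than $T_*$, we change variables in both phases and discard the non-negative contribution of the radii larger than $R(t)$. Since $s_+-s_-\le CR^{5/2}$, we obtain
\[
\int_0^t\ee^{\theta s}\,\Pi\di s\ge3\nu\int_0^{R(t)}\big(\ee^{\theta s_-(R)}-\ee^{\theta s_+(R)}\big)\,w(\xi,R)\,\frac{\di R}R\ge-C\theta\,R(t)^{5/2}.
\]
The right-hand side is at least $-1$ up to a time $T>T_*$ which does not depend on $y_+\in[y_*/2,y_*]$. Hence $\Lambda\ge0$ on $[0,T]$, and the proof is complete. \qed

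\end{document}
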